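# A short proof of global boundedness for the quasilinear chemotaxis–May–Nowak system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Li, Liu and Luo recently proved global boundedness for a chemotaxis–May–Nowak system with diffusivity $D(u)\gtrsim u^{m-1}$. In dimensions $n\ge4$ their condition is $m>1+n/4$. We give one short proof of both of their theorems, which also reaches the range $m>2-2/n$ for $n=2,3$. Exchanging the order of the two linear equations and applying one truncation estimate reduces the problem to an inequality $F\le CF^\theta$ with $\theta<1$. The proof uses no maximal regularity, no Gagliardo–Nirenberg inequalities and no $L^p$ bootstrap.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain, and let $\chi>0$ and $\kappa\in\{0,1\}$. We consider

$$
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u)-\chi\nabla\cdot(u\nabla v)-u-uw+\varphi,\\
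\kappa v_t=\Delta v-v+uw,\\
w_t=\Delta w-w+v,
\end{cases}
\tag{1}
$$

with homogeneous Neumann conditions and $(u,\kappa v,w)|_{t=0}=(u_0,\kappa v_0,w_0)$. The hypotheses are those of [1]:

- $D\in C^2([0,\infty))$ is positive, and $D(s)\ge k_Ds^{m-1}$ for some $k_D>0$.
- $\varphi\in C^0(\overline\Omega\times[0,\infty))$ and $0\le\varphi\le\varphi_*$.
- $u_0$, $w_0$ and (if $\kappa=1$) $v_0$ belong to $W^{2,\infty}(\Omega)$, are nonnegative and not identically zero, and satisfy the Neumann condition.

**Theorem.** *Let $\kappa\in\{0,1\}$, and suppose that*

$$
m>2-\frac2n\quad\text{if } n\in\{2,3\},\qquad\qquad m>1+\frac n4\quad\text{if } n\ge4.
$$

*Then the classical solution of (1) is global, and*

$$
\sup_{t>0}\Big(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_{L^\infty}\Big)<\infty .
$$

### Previous results

Wang and Wang [3] introduced (1). For $\kappa=1$ they proved boundedness when $m>1+\frac n2-\frac2n$. For $\kappa=0$ they required $m>\frac32$ if $n=2$, and $m>2+\frac n2-\frac2n$ if $n\ge3$. Zheng and Wang [4] lowered several of these thresholds. The best results known to us are the following.

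- Bai, Li, Liu and Luo [1, Theorems 1.1 and 1.2] prove boundedness for $n\ge4$, $m>1+\frac n4$, $\kappa\in\{0,1\}$, and for $n\in\{2,3\}$, $m>3-\frac4n$, $\kappa=0$.
- Bai, Li and Liu [2] prove it for $n=3$, $m>\frac43$, $\kappa\in\{0,1\}$, with $D(u)=(1+u)^{m-1}$.

For $\kappa=0$, blow-up can occur at $m=2-\frac2n$; see [5] for $n=2$ and [2] for $n\ge3$.

### What is new

The theorem contains both main theorems of [1] at full strength, as well as the two boundedness theorems of [2]. We claim no new exponent. The contribution is the proof.

The proof in [1] obtains $L^p$ bounds for $u$ in four separate propositions. It uses weighted maximal Sobolev regularity, elliptic $W^{2,p}$ and Brezis–Strauss estimates, and Gagliardo–Nirenberg inequalities of first and second order. For $n\ge4$ it balances nine interdependent exponents. It then invokes the iteration lemma of [6] to pass from $L^p$ to $L^\infty$. The paper [2] also uses maximal regularity and treats the two values of $\kappa$ separately.

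Here both values of $\kappa$ are treated at once. We fix $q$ slightly larger than $n/2$ and estimate the single quantity $F=1+\sup_t\|uw\|_{L^q}$. For $n\ge4$ the entire exponent calculation is

$$
\|u\|_{L^\infty}\lesssim F^{\frac1{m-1}},\qquad
\|w\|_{L^q}\lesssim F^{1-\frac2q},\qquad\text{hence}\qquad
F\lesssim F^{\frac1{m-1}+1-\frac2q}.
$$

The first estimate comes from a truncation argument, proved in full below, so no later passage to $L^\infty$ is needed. The second comes from solving the two linear equations in the opposite order. This replaces $v$ by a function whose mass is bounded even when $\kappa=0$.

### Sources of the ingredients

The truncation method is that of De Giorgi and Stampacchia [7]. For boundedness of porous-medium equations with a drift in $L^p$, $p>n$, compare Kim and Zhang [8]. The time-weighted mass identity in Lemma 1(a) is also used in [1]. A form of identity (6) for $\kappa=0$ appears in the blow-up analysis of [2, Section 5]. The use of $\|uw\|_{L^1}\le\|u\|_{L^1}\|w\|_{L^\infty}$ in low dimensions parallels [2, Lemma 3.1]. Our proof invokes no result of [1] or [2].

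## 2. Standard facts and notation

Write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $r'$ for the conjugate exponent. Besides the inequalities of Hölder and Young, we use three standard facts.

**Local existence** [3, Lemma 1.1]. Problem (1) has a nonnegative classical solution on a maximal interval $(0,T_{\max})$, and $u,\kappa v,w$ are continuous on $\overline\Omega\times[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty+\|w(t)\|_\infty$ is unbounded as $t\uparrow T_{\max}$.

**Heat semigroup** [9, Lemma 1.3(i),(ii)]. The Neumann semigroup $S(t)=e^{t(\Delta-1)}$ preserves positivity and satisfies $\int_\Omega S(t)g=e^{-t}\int_\Omega g$. For $1\le r\le s\le\infty$, $j\in\{0,1\}$ and $t>0$,

$$
\|\nabla^jS(t)g\|_s\le Ce^{-t}\Big(1+t^{-\frac j2-\frac n2\left(\frac1r-\frac1s\right)}\Big)\|g\|_r .
\tag{2}
$$

(For $j=0$, apply the cited estimate to $g$ minus its mean.)

**Sobolev–Poincaré inequality.** Let $n/2<p<\infty$. If $g\in H^1(\Omega)$ vanishes on a set of measure at least $|\Omega|/2$, then $\|g\|_{2p'}\le C\|\nabla g\|_2$. By Hölder's inequality, such a function satisfies

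$$
\|g\|_2^2\le C\,|\{g\ne0\}|^{1/p}\,\|\nabla g\|_2^2 .
\tag{3}
$$

From now on, fix $T\in(0,T_{\max})$ and write

$$
[g]_r=\sup_{0<t\le T}\|g(t)\|_r,\qquad f=uw,\qquad \mu=\|u_0\|_1+|\Omega|\varphi_* .
$$

Constants $C$ may depend on the data and on the exponents, but **never on $T$**. The functions $u,w,f$ are continuous on $\overline\Omega\times[0,T]$, so all their norms $[\,\cdot\,]_r$ are finite.

## 3. Exchanging the two linear equations

Define

$$
(R_0g)(t)=(1-\Delta)^{-1}g(t)=\int_0^\infty S(\sigma)g(t)\,d\sigma,
\qquad
(R_1g)(t)=\int_0^tS(\sigma)g(t-\sigma)\,d\sigma .
$$

These operators commute, because $S(\sigma)$ commutes with $(1-\Delta)^{-1}$. Integrating (2) in time gives, for $i,j\in\{0,1\}$,

$$
[\nabla^jR_ig]_s\le C[g]_r\qquad\text{whenever}\quad 0\le\frac1r-\frac1s<\frac{2-j}{n}.
\tag{4}
$$

**Lemma 1.** *Let $z=R_1f$ and $1\le r\le s\le\infty$.*

*(a) $[u]_1\le\mu$ and $[z]_1\le\mu$.*

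*(b) If $\frac1r-\frac1s<\frac2n$, then $[z]_s\le C[f]_r$ and $[w]_s\le C(1+[z]_r)$.*

*(c) If $\frac1r-\frac1s<\frac1n$, then $[v]_s+[\nabla v]_s\le C(1+[f]_r)$.*

*Proof.* We have $z\ge0$ and $\int_\Omega z(t)=\int_0^te^{\tau-t}\int_\Omega f(\tau)\,d\tau$. The first equation of (1) gives

$$
\frac d{dt}\int_\Omega u+\int_\Omega u+\int_\Omega f=\int_\Omega\varphi .
$$

Multiplying by $e^t$ and integrating, we obtain

$$
\int_\Omega u(t)+\int_\Omega z(t)=e^{-t}\int_\Omega u_0+\int_0^te^{\tau-t}\int_\Omega\varphi(\tau)\,d\tau\le\mu .
$$

This proves (a).

The second and third equations of (1) give

$$
v=\kappa S(t)v_0+R_\kappa f,\qquad w=S(t)w_0+R_1v,
\tag{5}
$$

where terms containing $v_0$ are absent if $\kappa=0$. Since $R_1R_\kappa f=R_\kappa R_1f=R_\kappa z$, it follows that

$$
w=S(t)(w_0+\kappa tv_0)+R_\kappa z .
\tag{6}
$$

The first term on the right is bounded by $\|w_0\|_\infty+\kappa\|v_0\|_\infty$. Hence (b) follows from (4).

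If $\kappa=1$, then $S(t)v_0=R_0S(t)(v_0-\Delta v_0)$ with $v_0-\Delta v_0\in L^\infty(\Omega)$. By (4), $S(t)v_0$ is therefore bounded in $W^{1,\infty}(\Omega)$, uniformly in $t$. For either value of $\kappa$, (c) now follows from (4) and (5). ∎

## 4. The supremum of $u$

**Lemma 2.** *If $m>1$ and $n/2<q<\infty$, then*

$$
[u]_\infty^{\,m-1}\le C\big(1+[\nabla v]_{2q}\big).
$$

*Proof.* Put $M=[u]_\infty$ and $B=[\nabla v]_{2q}$. We may assume that

$$
M/2\ge\max\{\|u_0\|_\infty,\ \varphi_*,\ 2\mu/|\Omega|\},
$$

since otherwise there is nothing to prove. For $k\ge M/2$ set

$$
U=(u-k)_+,\qquad y(t)=\|U(t)\|_2^2,\qquad a(k)=\sup_{0<t\le T}|\{u(t)>k\}| .
$$

Then $y(0)=0$, and $a(k)\le\mu/k\le|\Omega|/2$ by Lemma 1(a). On the set $\{u>k\}$ we have

$$
D(u)\ge d:=k_D(M/2)^{m-1},\qquad u\le M,\qquad \varphi-u-uw\le0 .
$$

Test the first equation of (1) with $U$. The inequalities of Young and Hölder give

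$$
\frac12y'+d\|\nabla U\|_2^2
\le\chi M\int_{\{u>k\}}|\nabla v||\nabla U|
\le\frac d2\|\nabla U\|_2^2+\frac{\chi^2M^2B^2}{2d}\,a(k)^{1-1/q}.
$$

Since $y\ge0=y(0)$, the maximum of $y$ on $[0,T]$ is attained at some $t_0\in(0,T]$. There $y'(t_0)\ge0$, so

$$
\|\nabla U(t_0)\|_2^2\le\frac{\chi^2M^2B^2}{d^2}\,a(k)^{1-1/q}.
$$

Fix $p\in(n/2,q)$ and put $\delta=\frac1p-\frac1q>0$. Chebyshev's inequality and (3), applied to $U(t_0)$, show that for all $h>k\ge M/2$,

$$
(h-k)^2a(h)\le y(t_0)\le KM^2a(k)^{1+\delta},
\qquad K:=\frac{C_0B^2}{M^{2(m-1)}} .
\tag{7}
$$

Here $C_0$ depends only on $\Omega,p,\chi,k_D$ and $m$.

Take $k_j=\frac M4(3-2^{-j})$ for $j\ge0$, and put $a_j=a(k_j)$. Since $k_{j+1}-k_j=2^{-j-3}M$, inequality (7) gives

$$
a_{j+1}\le4^{j+3}Ka_j^{1+\delta}.
$$

Suppose that $64K|\Omega|^\delta\le4^{-1/\delta}$. We claim that $a_j\le|\Omega|4^{-j/\delta}$ for all $j$. This is clear for $j=0$, and if it holds for $j$, then

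$$
a_{j+1}\le64K|\Omega|^{\delta}\cdot|\Omega|4^{-j/\delta}\le|\Omega|4^{-(j+1)/\delta}.
$$

Thus $a(3M/4)\le a_j\to0$. So $u\le3M/4$ on $\Omega\times(0,T]$, contradicting the definition of $M$.

Therefore $64K|\Omega|^\delta>4^{-1/\delta}$. By the definition of $K$, this says that $M^{m-1}\le CB$. ∎

## 5. Proof of the theorem

Let $q>n/2$, to be chosen below, and put

$$
F=1+[f]_q\in[1,\infty).
$$

Lemma 1(c) with $(r,s)=(q,2q)$ gives $[\nabla v]_{2q}\le CF$. By Lemma 2, and by Lemma 1(b) with $(r,s)=(q,\infty)$,

$$
[u]_\infty\le CF^{\frac1{m-1}},\qquad [z]_\infty\le CF .
\tag{8}
$$

We show that $F\le CF^\theta$ for some $\theta<1$. In the two cases below, every use of Lemma 1(b) has $\frac1r-\frac1s=\frac1q<\frac2n$.

**Case $n\ge4$.** Since $m>1+\frac n4$, we can choose $q$ with $\frac n2<q<2(m-1)$. In particular $q>2$. Lemma 1(a),(b), Hölder's inequality and (8) give

$$
[w]_q\le C\big(1+[z]_{q/2}\big)\le C\big(1+[z]_1^{2/q}[z]_\infty^{1-2/q}\big)\le CF^{1-\frac2q}.
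$$

Hence

$$
F\le1+[u]_\infty[w]_q\le CF^\theta,\qquad \theta=\frac1{m-1}+1-\frac2q<1 .
$$

**Case $n\in\{2,3\}$.** Since $m>2-\frac2n$, we can choose $q\in(\frac n2,2)$ with $1-\frac1q<m-1$. By Lemma 1(a),(b),

$$
[z]_{q'}\le C[f]_1\le C\mu[w]_\infty .
$$

Since $\frac1q=(2-q)+\frac{q-1}{q'}$, Lemma 1(a),(b) and Hölder's inequality then give

$$
[w]_\infty\le C\big(1+[z]_q\big)\le C\big(1+[z]_1^{2-q}[z]_{q'}^{q-1}\big)\le C\big(1+[w]_\infty^{q-1}\big).
$$

As $0<q-1<1$, this forces $[w]_\infty\le C$. Hence, by (8),

$$
F\le1+[w]_\infty[u]_1^{1/q}[u]_\infty^{1-1/q}\le CF^\theta,\qquad \theta=\frac{1-1/q}{m-1}<1 .
$$

**Conclusion.** In both cases $F\le C$, because $F$ is finite and $\theta<1$. By (8), $[u]_\infty+[z]_\infty\le C$. Lemma 1(b) with $r=s=\infty$ gives $[w]_\infty\le C$, and so $[f]_\infty\le C$. Lemma 1(c) with $r=s=\infty$ then gives $[v]_\infty+[\nabla v]_\infty\le C$.

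None of these constants depends on $T<T_{\max}$. The extensibility criterion therefore yields $T_{\max}=\infty$, and the bounds hold for all $t>0$. ∎

## References

[1] X. Bai, F. Li, S. Liu and X. Luo, *Improved global boundedness criteria via refined bootstrap estimates for a quasilinear chemotaxis–May–Nowak system*, arXiv:2610.33657 (2026).

[2] X. Bai, F. Li and S. Liu, *Global boundedness and finite-time blow-up for a quasilinear chemotaxis–May–Nowak system*, arXiv:2610.33664 (2026).

[3] J. Wang and M. Wang, *Global boundedness and finite time blow-up of solutions for a quasilinear chemotaxis-May-Nowak model*, Math. Models Methods Appl. Sci. (2025); arXiv:2503.23645.

[4] Zheng and Wang, *Some progress on global solvability and boundedness of solutions for taxis-dominated May–Nowak type system with virus infection and nonlinear diffusion kinetics* (2026); results as reported in [1, Tables 1 and 2].

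[5] Y. Tao and M. Winkler, *Taxis-driven formation of singular hotspots in a May–Nowak type model for virus infection*, SIAM J. Math. Anal. 53 (2021), 1411–1433.

[6] Y. Tao and M. Winkler, *Boundedness in a quasilinear parabolic–parabolic Keller–Segel system with subcritical sensitivity*, J. Differential Equations 252 (2012), 692–715.

[7] G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965), 189–257.

[8] I. Kim and Y. P. Zhang, *Regularity properties of degenerate diffusion equations with drifts*, SIAM J. Math. Anal. 50 (2018); arXiv:1711.11143.

[9] M. Winkler, *Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model*, J. Differential Equations 248 (2010), 2889–2905.
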